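\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newenvironment{proof}{\par\noindent\textsc{Proof.} }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\lid}{\chi_{\text{lid}}}

\title{Short proofs for locally identifying coloring of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esperet, Gravier, Montassier, Ochem and Parreau bounded the locally
identifying chromatic number $\lid$ in several classes of planar graphs,
of perfect graphs and of graphs with bounded degree. They also showed that
deciding whether $\lid(G)=3$ is NP-complete for subcubic bipartite graphs
of large girth. We give shorter proofs of these results, with no loss in
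any bound. For outerplanar graphs, a direct argument based on 3-colorings
lowers the bound from 20 colors to 9.
\end{abstract}

\section{Introduction}

Locally identifying colorings were defined by Esperet, Gravier, Montassier,
Ochem and Parreau~\cite{EGMOP} as a vertex analogue of distinguishing
edge-colorings. Given a vertex-coloring $c$ of a finite simple graph $G$,
we say that a vertex $u$ \emph{sees} the colors of its closed neighborhood
$N[u]$. Two vertices $u,v$ are \emph{separated} if they see different sets
of colors, and they are \emph{twins} if $N[u]=N[v]$. A \emph{lid-coloring}
is a proper coloring in which the ends of each edge are twins or are
separated. We write $\lid(G)$ for the least number of colors in a
lid-coloring of $G$, and $\omega(G)$ for the clique number.

No single statement of~\cite{EGMOP} is designated as its main theorem. We
therefore prove all of the following, which collects the hardness result
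and the upper bounds announced in the abstract of that paper.

\begin{theorem}[\cite{EGMOP}]\label{main}
For every fixed $g$, it is NP-complete to decide whether $\lid(G)=3$ for a
bipartite graph $G$ of maximum degree 3 and girth at least $g$. Moreover,
$\lid(G)$ is at most
\begin{enumerate}[(a)]
\item $4$, if $G$ is bipartite;
\item $2\omega(G)$, if $G$ is a $k$-tree or an interval graph;
\item $2\omega(G)-1$, if $G$ is a star, a split graph with
  $\omega(G)\ge3$, or a cograph;
\item $\Delta^3-\Delta^2+\Delta+1$, if $G$ has maximum degree $\Delta$;
\item $20$, if $G$ is outerplanar;
\item $5$, if $G$ is planar with girth at least $36$.
\end{enumerate}
\end{theorem}

Foucaud, Honkala, Laihonen, Parreau and Perarnau~\cite{FHLPP} later
improved (d) to $2\Delta^2-3\Delta+3$. Gon\c{c}alves, Parreau and
Pinlou~\cite{GPP} bounded $\lid$ in every class of bounded expansion. Their
general bound is far too large to give (e) or (f), and their bound for
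planar graphs takes (e) as an input. We know of no earlier improvement or
shorter proof of (e).

Our proofs of (b) and (e) both split the classes of a proper coloring, and
use the following fact.

\begin{observation}\label{obs}
Partition $V(G)$ into stable sets, called classes, and let $c$ be a
coloring in which no color occurs in two classes. If $u$ sees two colors
in the class of $x$, then $u$ is separated from $x$, and from every $v$
with $N[v]\subseteq N[x]$.
\end{observation}

\begin{proof}
The set $N[x]$ contains only one vertex of the class of $x$.
\end{proof}

Section~\ref{sec:bip} deals with bipartite graphs. The gain is smallest
there: we keep the reduction of~\cite{EGMOP} and shorten its analysis, and
we recall the proof of (a), which was already short.

\medskip
In Section~\ref{sec:tree}, one lemma replaces the separate constructions
for $k$-trees and interval graphs. In Section~\ref{sec:split}, one greedy
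pass replaces Bondy's theorem and the case analysis for split graphs.
Section~\ref{sec:co} treats cographs without an auxiliary parameter, and
Section~\ref{sec:deg} obtains (d) together with a quadratic bound by
counting edges.

\medskip
The gain is largest in Section~\ref{sec:planar}. The original proof of (e)
needs a structural study of breadth-first layers and an algorithm that
permutes colors at marked vertices. We instead 3-color the graph and then
3-color each class, which gives 9 colors. For (f), a greedy choice replaces
a table of thirty cases.

\medskip
No result of~\cite{EGMOP}, or of any other paper on lid-colorings, is
assumed in these proofs. The classical facts we need, and the ideas we
borrow, are identified where they are used.

\section{Bipartite graphs}\label{sec:bip}

We first recall the argument of~\cite{EGMOP} for (a), with the root chosen
as in~\cite{GPP}.

\begin{proposition}
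Every bipartite graph has a lid-coloring with at most four colors.
\end{proposition}

\begin{proof}
In each component, color the vertices by their distance modulo 4 from a
vertex $r$ of minimum degree. Let $uv$ be an edge, with $u$ at distance $i$
and $v$ at distance $i+1$. If $i\ge1$, then only $u$ sees $i-1$. If $u=r$
and $d(v)\ge2$, then only $v$ sees 2. Otherwise $d(u)=d(v)=1$, and $u,v$
are twins.
\end{proof}

Lov\'asz~\cite{Lov} proved that it is NP-complete to decide whether the
vertices of a 3-uniform hypergraph can be 2-colored with no monochromatic
hyperedge. The reduction below is that of~\cite{EGMOP}. We describe all
the 3-color lid-colorings of the resulting graph, which settles both
implications at once and requires no preliminary lemma.

\begin{theorem}
Fix $g\ge1$. For bipartite graphs $G$ of maximum degree 3 and girth at
least $g$, deciding whether $\lid(G)\le3$ is NP-complete, and so is
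deciding whether $\lid(G)=3$.
\end{theorem}

\begin{proof}
A proper 2-coloring separates no adjacent vertices, so $\lid(G)\le 2$
exactly when all components have at most two vertices. It therefore
suffices to treat the first problem, which is clearly in NP.

Take a 3-uniform hypergraph with hyperedges $e_1,\ldots,e_m$, where
$m\ge1$. Let $G$ consist of a path $v_0v_1\cdots v_{4gm}$ for each vertex
$v$ of the hypergraph, and of vertices $w_1,\ldots,w_m$, where $w_j$ is
adjacent to the three vertices $v_{4gj}$ with $v\in e_j$. Then $G$ has
maximum degree 3 and no twins. It is bipartite, one side being the set $U$
of all $v_i$ with $i$ even. Every cycle contains $4g$ consecutive edges of
one of the paths.

Color $G$ properly with $\mathbb Z_3$, and call a vertex \emph{full} if it
sees all three colors. A non-full end of an edge $xy$ sees exactly $c(x)$
and $c(y)$. So $c$ is a lid-coloring if and only if each edge has exactly
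one full end. Every component contains a leaf $v_0\in U$, and a leaf is
never full. Hence the condition is that the non-full vertices are exactly
those of $U$: each vertex of $U$ has neighbors of one color, and each other
vertex has neighbors of two colors. Explicitly:
\begin{itemize}
\item the path of $v$ repeats the pattern $s_v+t_v,\ s_v,\ s_v-t_v,\ s_v$,
  for some $s_v\in\mathbb Z_3$ and $t_v=\pm1$;
\item for each $j$, we have $s_v=c(w_j)$ for all $v\in e_j$, and $t$ is not
  constant on $e_j$.
\end{itemize}
Thus every such lid-coloring gives a 2-coloring $t$ of the hypergraph, and
every 2-coloring $t$ gives a lid-coloring, with all $s_v=0$.
\end{proof}

\section{$k$-trees and interval graphs}\label{sec:tree}

A \emph{clique tree} of $G$ is a tree whose nodes are cliques of $G$, such
that every edge of $G$ lies in a node, and the nodes containing any given
vertex form a nonempty subtree. As in~\cite{EGMOP}, we use pairs of
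opposite colors that never occur on adjacent vertices. The new point is
the symmetric choice of the vertices that receive opposite colors.

\begin{lemma}\label{tree}
Suppose that $G$ has a clique tree in which, for every ordered pair $(A,B)$
of adjacent nodes, some $x_{AB}\in A\setminus B$ satisfies
$N[v]\subseteq N[x_{AB}]$ for all $v\in A\setminus B$. Then
$\lid(G)\le2\omega(G)$.
\end{lemma}

\begin{proof}
We use the colors $\pm1,\ldots,\pm\omega(G)$ and keep $|c|$ injective on
each node. Color a root node in this way and proceed downwards. On passing
from $A$ to a child $B$, the uncolored vertices of $B$ are those of
$B\setminus A$. Set
\[
c(x_{BA})=-c(x_{AB}).
\]
This absolute value does not occur in $A\cap B$, so the rest of $B$ can be
colored with $|c|$ injective. In the end $|c|$ is proper, and we take its
color classes as the classes of Observation~\ref{obs}.

Let $u,v$ be adjacent and not twins. Their subtrees intersect and are
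different. So, up to exchanging $u$ and $v$, there are adjacent nodes $A,B$
with $u\in A\cap B$ and $v\in A\setminus B$. Then $u$ sees both $c(x_{AB})$
and $-c(x_{AB})$, while $N[v]\subseteq N[x_{AB}]$. By
Observation~\ref{obs}, $u$ and $v$ are separated.
\end{proof}

Recall that a \emph{$k$-tree} is built from a $(k+1)$-clique by repeatedly
adding a vertex whose neighborhood is a $k$-clique. Its clique number is
$k+1$.

\begin{theorem}
If $G$ is a $k$-tree or an interval graph, then $\lid(G)\le2\omega(G)$.
\end{theorem}

\begin{proof}
For a $k$-tree, take the initial clique as the first node. When a vertex
$v$ is added with neighborhood $C$, attach the node $C\cup\{v\}$ to an
earlier node containing $C$, such as the first node containing the latest
vertex of $C$. Each $A\setminus B$ is then a single vertex, and
Lemma~\ref{tree} applies.

The maximal cliques of an interval graph can be arranged in a path so that
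those containing any given vertex form a subpath~\cite{GH}. For adjacent
$A,B$, the set $A\setminus B$ is nonempty. The subpaths of its vertices all
start at $A$ and extend away from $B$, so they are nested. Let $x_{AB}$ be
a vertex with the longest one, and apply Lemma~\ref{tree}.
\end{proof}

\section{Split graphs}\label{sec:split}

The vertex set of a \emph{split graph} is the disjoint union of a clique
$K$ and a stable set $S$. As in one of the cases of~\cite{EGMOP}, each
vertex of $S$ will get either a private color or the color of a
non-neighbor in $K$. We decide by refining a partition, as in a standard
proof of Bondy's theorem~\cite{Bon}. Treating $S$ in order of degree makes
the other cases unnecessary.

\begin{theorem}
If $G$ is a star, or a split graph with $\omega(G)\ge3$, then
$\lid(G)\le2\omega(G)-1$.
\end{theorem}

\begin{proof}
In a star, color the center 1, one leaf 2, and any other leaves 3.
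Otherwise, take $K$ as large as possible. Then each vertex of $S$ has a
non-neighbor in $K$, and $k=|K|=\omega(G)\ge3$.

Color $K$ with $k$ \emph{old} colors, and start with the partition of $K$
into one part. Treat the vertices $x\in S$ by nonincreasing degree. If some
part contains both a neighbor and a non-neighbor of $x$, give $x$ a
\emph{new} color of its own and split every such part according to
adjacency with $x$. If not, give $x$ the color of a non-neighbor in $K$.
This coloring is proper. Each new color increases the number of parts, so
there are at most $k-1$ new colors. At the end, vertices in the same part
are twins, and vertices in different parts are separated by a new color.

Suppose that adjacent vertices $x\in S$ and $v\in K$ are not separated.
Then $x$ sees all $k$ old colors, so $x$ has an old color and
$N(x)=K\setminus\{z\}$ for some $z\ne v$. Hence $x$ sees no new color, and
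neither does $v$. Any vertex given a new color before $x$ was treated has
degree $k-1$ and is not adjacent to $v$, so its neighborhood is
$K\setminus\{v\}$. Thus $K\setminus\{v\}$ lay in one part when $x$ was
treated. This set contains $z$ and, as $k\ge3$, a neighbor of $x$. So $x$
received a new color, a contradiction.
\end{proof}

\section{Cographs}\label{sec:co}

\emph{Cographs} are the graphs with no induced four-vertex path. If a
cograph has at least two vertices, then it or its complement is
disconnected~\cite{Sei}. We keep from~\cite{EGMOP} the idea of renaming a
color in one component, but avoid the simultaneous induction on strong
lid-colorings.

\begin{theorem}
Every cograph $G$ satisfies $\lid(G)\le2\omega(G)-1$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$, and may assume that $G$ is connected and not
complete. Its complement is disconnected and has a component whose vertex
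set $X$ has size at least two. Then $G_1=G[X]$ is disconnected, $G_2=G-X$
is nonempty, and all edges between them are present. In particular,
$\omega(G)=\omega(G_1)+\omega(G_2)$.

Lid-color each component of $G_1$ with colors from
$1,\ldots,2\omega(G_1)-1$, using color 1 in each, and rename 1 as 0 in one
component. Lid-color $G_2$ with $2\omega(G_2)-1$ other colors. The ends of
an edge of $G_1$ or $G_2$ remain twins or separated in $G$. Every vertex of
$G_2$ sees both 0 and 1, and no vertex of $G_1$ does.
\end{proof}

\section{Graphs with bounded maximum degree}\label{sec:deg}

In~\cite{EGMOP}, all vertices at distance at most three receive different
colors. Keeping only the constraints due to one distinguishing vertex per
edge gives a quadratic bound as well. It is weaker than the bound
of~\cite{FHLPP} by a linear term, but needs no recoloring lemma.

\begin{proposition}
For $G$ of maximum degree $\Delta$, we have
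\[
\lid(G)\le\min\{\Delta^3-\Delta^2,\ 2\Delta^2\}+\Delta+1.
\]
\end{proposition}

\begin{proof}
For each edge whose ends are not twins, name its ends $u,v$ so that
$N(u)\setminus N[v]$ is nonempty, and fix a vertex $w$ in this set. Draw an
arc to $w$ from each vertex of $N[v]\setminus\{u\}$. Let $H$ be $G$ with
these arcs added as edges. A proper coloring of $H$ is a lid-coloring of
$G$, since $u$ sees $c(w)$ and $v$ does not.

Each arc leaving a vertex $z$ comes from a different edge with an end in
$N(z)$, so there are at most $\Delta^2$ such arcs. Hence every subgraph of
$H$ has average degree at most $2\Delta^2+\Delta$. Also, vertices adjacent
in $H$ are at distance at most three in $G$, so $H$ has maximum degree at
most $\Delta^3-\Delta^2+\Delta$. Greedy coloring gives both bounds.
\end{proof}

\section{Planar and outerplanar graphs}\label{sec:planar}

A graph is outerplanar if and only if it can be drawn with its vertices on
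a circle and its edges as noncrossing chords. Such graphs are 3-colorable.
By the Jordan curve theorem, two paths in such a drawing share a vertex
whenever their four ends alternate around the circle.

Rule (A) below is the usual device for preventing a neighborhood from being
monochromatic. Rule (B) is modeled on a contraction argument of~\cite{GPP}.
The point of the proof is that, inside one class of a 3-coloring, the two
rules together produce an outerplanar graph.

\begin{theorem}\label{outer}
If $G$ is outerplanar, then $\lid(G)\le9$.
\end{theorem}

\begin{proof}
Draw $G$ on a circle and partition it into three stable classes. For each
class $X$, define a graph $H_X$ on $X$ by drawing the following chords.
\begin{enumerate}[(A)]
\item For each vertex with at least two neighbors in $X$, draw one chord
  between two of these neighbors.
\item For each two-vertex component of $G-X$ whose vertices are not twins
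  in $G$, name them $u,v$ so that some $w\in X$ is adjacent to $u$ and not
  to $v$. Let $z_1,\ldots,z_p$ ($p\ge0$) be the neighbors of $v$ in $X$, in
  clockwise order from $w$. Draw the chords $wz_1,\ldots,wz_p$. If (A)
  applies to $u$, choose its chord incident with $w$. If (A) applies to
  $v$, choose the chord $z_1z_2$.
\end{enumerate}
Each chord joins the ends of a path of $G$ whose inner vertices lie outside
$X$: a path of length two in (A), and the path $wuvz_i$ in (B). If two
chords cross, their paths must share an inner vertex. This happens only
when one chord is some $wz_i$, and the other is a chord $wz_j$ for the same
component, the chord of $u$, or the chord of $v$. In the first two cases
the chords share the end $w$. In the third, $z_1z_2$ does not cross $wz_i$,
by the clockwise order. So $H_X$ is outerplanar.

Color each $H_X$ properly with three colors of its own. This gives a proper
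9-coloring $c$ of $G$. Let $u,v$ be adjacent and not twins. If one of them
has two neighbors in the class of the other, then it sees two colors there
by (A), and Observation~\ref{obs} applies. Otherwise $\{u,v\}$ is a
component of $G-X$, where $X$ is the third class, and by (B) exactly one of
$u,v$ sees $c(w)$.
\end{proof}

It is shown in~\cite{GPP} that if $\lid\le t$ for all outerplanar graphs,
then $\lid\le64t$ for all planar graphs. With $t=20$ this gave 1280.
Theorem~\ref{outer} gives the following by-product.

\begin{corollary}
If $G$ is planar, then $\lid(G)\le576$.
\end{corollary}

We finish with large girth. The induction hypothesis and the two reductions
come from~\cite{EGMOP}. The greedy extension along a path is new.

\begin{theorem}
Every planar graph $G$ of girth at least 36 satisfies $\lid(G)\le5$.
\end{theorem}

\begin{proof}
We find by induction a \emph{nice} coloring, that is, a lid-coloring with
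colors $1,\ldots,5$ in which each vertex of degree at least two sees exactly
three colors. As there are no triangles, twins occur only in two-vertex
components.

A nice coloring extends in at least two ways to a new leaf attached to a
vertex $v$. If $d(v)\ge2$ before the addition, use either color of $N(v)$.
If $d(v)=1$, use a color that the neighbor of $v$ does not see; this color
separates $v$ from that neighbor. In both cases $v$ now sees three colors
and the leaf sees two. If $d(v)=0$, use any color other than $c(v)$.

So we may assume that $G$ is connected with minimum degree at least two. If
$G$ is a cycle, write its length as a sum of 4's and 5's, and color it with
blocks $1234$ and $12345$. Any four consecutive colors differ, so this
coloring is nice.

Otherwise, suppressing the vertices of degree two gives a plane multigraph
of minimum degree at least three. By Euler's formula it has a face of
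length at most five. The boundary of that face contains a cycle of $G$, of
length at least 36, so one of its edges stands for at least eight edges of
$G$. Hence $G$ has a path $x_1\cdots x_9$ with $d(x_1)\ge3$ and
$d(x_2)=\cdots=d(x_8)=2$.

Take a nice coloring of $G-\{x_2,\ldots,x_8\}$, and write $c_i=c(x_i)$. We
may assume that $c_1=1$ and that $x_1$ sees $\{1,2,3\}$. Add $x_8$ as a
leaf at $x_9$, choosing $c_8\ne1$. Now $x_9$ sees a set $B$ of three
colors. Set $c_5=1$ and choose, in this order,
\[
\begin{gathered}
c_7\notin B\cup\{1\},\qquad
c_6\notin\{1,c_7,c_8,c_9\},\qquad
c_3\in\{4,5\}\setminus\{c_6\},\\
c_4\notin\{1,c_3,c_6,c_7\},\qquad
c_2\in\{2,3\}\setminus\{c_4\}.
\end{gathered}
\]
Each step excludes at most four colors, so these choices are possible.

Any four consecutive terms of $c_1,\ldots,c_9$ are distinct. Thus each of
$x_2,\ldots,x_8$ sees three colors, and $c_{i-1}$ separates $x_i$ from
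$x_{i+1}$ for $2\le i\le7$. The color $c_3$ separates $x_2$ from $x_1$, and
$c_7$ separates $x_8$ from $x_9$. Every vertex outside
$\{x_2,\ldots,x_8\}$ sees the same colors as it did just after $x_8$ was
added. Hence the coloring is nice.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\paragraph{Remark.} It is conjectured in~\cite{EGMOP} that
$\lid\le2\omega$ for all chordal graphs, and it is asked there whether six
colors suffice for outerplanar graphs. The arguments above settle neither
problem.

\begin{thebibliography}{9}

\bibitem{Bon} J.~A. Bondy. Induced subsets.
\emph{J. Combin. Theory Ser. B} 12 (1972), 201--202.

\bibitem{EGMOP} L. Esperet, S. Gravier, M. Montassier, P. Ochem and
A. Parreau. Locally identifying coloring of graphs.
\emph{Electron. J. Combin.} 19(2) (2012), P40. arXiv:1010.5624.

\bibitem{FHLPP} F. Foucaud, I. Honkala, T. Laihonen, A. Parreau and
G. Perarnau. Locally identifying colourings for graphs with given maximum
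degree. \emph{Discrete Math.} 312 (2012), 1832--1837. arXiv:1108.2769.

\bibitem{GH} P.~C. Gilmore and A.~J. Hoffman. A characterization of
comparability graphs and of interval graphs.
\emph{Canad. J. Math.} 16 (1964), 539--548.

\bibitem{GPP} D. Gon\c{c}alves, A. Parreau and A. Pinlou. Locally
identifying coloring in bounded expansion classes of graphs.
\emph{Discrete Appl. Math.} 161 (2013), 2946--2951. arXiv:1212.5468.

\bibitem{Lov} L. Lov\'asz. Coverings and colorings of hypergraphs. In
\emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory,
and Computing} (1973), 3--12.

\bibitem{Sei} D. Seinsche. On a property of the class of $n$-colorable
graphs. \emph{J. Combin. Theory Ser. B} 16 (1974), 191--193.

\end{thebibliography}
\end{document}
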